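# A short proof of the posterior contraction rate in Bayesian decompounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compound Poisson process is observed at times $\Delta,2\Delta,\dots,n\Delta=T$, and its jump density is given a Dirichlet mixture of normals prior. Gugushvili, van der Meulen and Spreij proved that the posterior contracts at rate $(\log T)^\kappa/\sqrt T$, where $\kappa\ge1$ depends on the tails of the Dirichlet base measure. We give a self-contained proof in three elementary lemmas. It uses no sieve, no entropy bound for normal mixtures, no minimax tests and no Kullback–Leibler estimates. It also gives a stronger result: $\kappa=1$, with no tail condition, uniformly in $\Delta>0$.

## 1. Introduction

### Setting

Let $\phi_\sigma$ be the $N(0,\sigma^2)$ density. The parameter is $\theta=(\lambda,f)$, where $\lambda$ is the jump intensity and $f=\phi_\sigma*H$ is the jump density, with $H$ a probability measure on $\mathbb R$. The observed increments $Z=(Z_1,\dots,Z_n)$ are independent with law
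$$
Q_\theta=e^{-\lambda\Delta}\delta_0+\sum_{j\ge1}e^{-\lambda\Delta}\frac{(\lambda\Delta)^j}{j!}\,f^{*j}(x)\,dx .
$$
Write $P_\theta=Q_\theta^n$ and $T=n\Delta$. The subscript $0$ refers to the true parameter. Every $Q_\theta$ has a positive density with respect to $\delta_0+dx$, and the posterior $\Pi(\cdot\mid Z)$ is given by Bayes' formula. The Hellinger distance is defined by $h^2(Q,Q')=\int(\sqrt{dQ}-\sqrt{dQ'})^2$.

We make two assumptions.

**Prior.** Under $\Pi$, the variables $\lambda,\sigma,H$ are independent. The laws of $\lambda$ and $\sigma$ are supported on intervals $[\underline\lambda,\overline\lambda]$ and $[\underline\sigma,\overline\sigma]$ in $(0,\infty)$, and have densities bounded away from zero there. The measure $H$ is a Dirichlet process whose finite base measure $\alpha$ has a density bounded away from zero on $[-R,R]$.

**Truth.** We have $\lambda_0\in[\underline\lambda,\overline\lambda]$ and $f_0=\phi_{\sigma_0}*H_0$, where $\sigma_0\in[\underline\sigma,\overline\sigma]$ and $H_0[-R,R]=1$.

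### Previous results

Gugushvili, van der Meulen and Spreij [8, Theorem 1] work under hypotheses that imply these two. They also require the tail condition $\alpha(|z|>t)\lesssim e^{-bt^\delta}$ for some $b,\delta>0$. They show that, for some $M$, as $T\to\infty$,
$$
\Pi\Big(\frac{h(Q_\theta,Q_0)}{\sqrt\Delta}>M\frac{(\log T)^\kappa}{\sqrt T}\ \Big|\ Z\Big)\xrightarrow{P_0}0,
\qquad \kappa=\max\Big(\frac2\delta,\frac12\Big)+\frac12. \tag{1}
$$

I know of no other proof of (1). Theirs rests on five substantial inputs, which are listed in the table below. The general contraction theorem of [5] can package two of them, the tests and the lower bound on the marginal likelihood, but it still needs the other three.

For ordinary density estimation, the same exponent $\kappa$ is due to Ghosal and van der Vaart [4]. Walker, Lijoi and Prünster [12] obtain $\kappa=1$ in that problem for Gaussian base measures. Their method avoids tests, but still uses the entropy and Kullback–Leibler estimates of [4].

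### What is new

**Theorem.** *Under the two assumptions above, there are constants $M,C$, depending only on the prior and the truth, such that for all $n\ge1$ and $\Delta>0$ with $T=n\Delta\ge e$,*
$$
E_0\,\Pi\Big(\frac{h(Q_\theta,Q_0)}{\sqrt\Delta}>M\frac{\log T}{\sqrt T}\ \Big|\ Z\Big)\le\frac CT .
$$

Since $\kappa\ge1$, Markov's inequality gives (1) in full. The theorem also removes the tail condition and improves the rate in (1) whenever $\delta<4$.

The simplification comes from the following observation. On an interval that contains all the data with high probability, *every* $Q_\theta$ is close to a single linear space of dimension $O(\log^2T)$, whatever $H$ is. The truth can be tested against a whole linear space at once by an elementary argument. So no part of the parameter space has to be discarded.

| Input to the proof in [8] | Replacement here |
|---|---|
| A sieve, its prior mass, and the entropy of normal mixtures [4] | Taylor's formula (Lemma 2) |
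| Le Cam–Birgé minimax tests, combined over Hellinger shells [3] | A volume bound and Markov's inequality (Lemma 1) |
| Three inequalities between divergences of increment laws and of jump laws [7] | One coupling (Lemma 3) |
| The prior mass of Kullback–Leibler neighbourhoods [4] | The mass of an $L^1$ ball, bounded directly (Lemma 3) |
| A lower bound on the marginal likelihood [3] | Bayes' formula (Section 5) |

Besides calculus and basic probability, the proof uses two standard facts.

* **Carathéodory's theorem.** A point in the convex hull of a subset of $\mathbb R^{k-1}$ is a convex combination of $k$ points of that subset.
* **Stick-breaking** (Sethuraman [10]). Let $a=\alpha(\mathbb R)$. The Dirichlet process can be written as $H=\sum_{j\ge1}W_j\delta_{\xi_j}$ with $W_j=U_j\prod_{i<j}(1-U_i)$, where the $U_j\sim\mathrm{Beta}(1,a)$ and $\xi_j\sim\alpha/a$ are all independent.

**Credit for ideas.** The moment matching in Lemma 3 is from [4]. The inequality in Section 5 goes back to Le Cam [9]; see also [6, Chapter 6]. The ratio $(q-q_0)/(q+q_0)$ in Lemma 1 is a known statistic for testing two simple hypotheses [11], and the volume argument is classical. Polynomial approximation of normal mixtures is used, for example, in [1]. Compton et al. [2] prove a result related to Lemma 1: a sharp local Hellinger entropy bound for convex hulls of finitely many densities. None of the results in this paragraph is assumed below.

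### Conventions

For a finite signed measure $v$, write $v\psi=\int\psi\,dv$ and $\|v\|=\sup_{|\psi|\le1}v\psi$. We identify an integrable function with the measure it defines, so that $\|\cdot\|$ is its $L^1$ norm. Put
$$k=\lceil\log T\rceil .$$
Positive constants $c,C$ may change from line to line and depend only on the prior and the truth. We may assume that $T$ exceeds any such constant, by enlarging $C$ in the theorem.

We use $k!\ge(k/e)^k$ and one Gaussian estimate:
$$
\|\phi_\sigma^{(r)}\|\le(\sqrt r/\sigma)^r\qquad(r=1,2,\dots). \tag{2}
$$
It holds because $\phi_\sigma^{(r)}$ is the $r$-fold convolution of $\phi'_{\sigma/\sqrt r}$, and $\|\phi_\tau'\|=2\phi_\tau(0)\le1/\tau$.

## 2. Testing against a linear space

**Lemma 1.** *Let $Q_0$ be a probability measure on $\mathbb R$, let $d\ge1$, and let $V$ be a linear space of finite signed measures with $\dim V\le d$. There is an event $G\subset\mathbb R^n$ with $Q_0^n(G^c)\le(5/e^2)^d$ such that, for every probability measure $Q$ and every $v\in V$,*
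$$
Q^n(G)\le\exp\Big\{4d+n\|Q-Q_0-v\|-\tfrac14\sqrt{nd}\;h(Q,Q_0)\Big\}. \tag{3}
$$

*Proof.* Put $\varepsilon^2=d/n$ and define
$$
\mathcal F=\{\psi:\ |\psi|\le\tfrac14,\ Q_0\psi^2\le\varepsilon^2\},\qquad N(w)=\sup_{\psi\in\mathcal F}w\psi .
$$

*The test.* Let $(v_i)$ be a basis of $V$, and let $K=\{(v_i\psi)_i:\psi\in\mathcal F\}$. This set is bounded, convex and symmetric. Take a maximal family of points $x_j\in K$ for which the sets $x_j+\frac14K$ are disjoint. These sets lie in $\frac54K$, so comparing volumes in the span of $K$ shows that there are at most $5^d$ of them. By maximality, the sets $x_j+\frac12K$ cover $K$.

Choose $\psi_j\in\mathcal F$ representing $x_j$. The covering gives
$$
N(v)\le\max_jv\psi_j+\tfrac12N(v)\qquad(v\in V). \tag{4}
$$
Set $S_j=\sum_{i=1}^n(\psi_j(Z_i)-Q_0\psi_j)$ and $G=\{\max_jS_j\le3d\}$.

*Under $Q_0$.* Since $e^x\le1+x+x^2$ for $|x|\le1$, every probability measure $Q$ satisfies
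$$
Qe^{\pm\psi}\le\exp(\pm Q\psi+Q\psi^2)\qquad(\psi\in\mathcal F). \tag{5}
$$
Hence $E_0e^{S_j}\le e^d$. Markov's inequality and a union bound give $Q_0^n(G^c)\le5^de^{-2d}$.

*Under $Q$.* Put $w=Q-Q_0$ and $\rho=\|w-v\|$. On $\mathcal F$ we have $|w\psi-v\psi|\le\rho/4$. So by (4), some $j$ satisfies
$$w\psi_j\ge\tfrac12N(w)-\rho .$$
Also $4\psi_j^2\in\mathcal F$, because $4\psi_j^2\le|\psi_j|$. Therefore
$$Q\psi_j^2=Q_0\psi_j^2+w\psi_j^2\le\varepsilon^2+\tfrac14N(w).$$
Markov's inequality and (5) now give
$$
Q^n(G)\le e^{3d}E_Qe^{-S_j}\le\exp\{3d-n\,w\psi_j+nQ\psi_j^2\}\le\exp\{4d+n\rho-\tfrac n4N(w)\}.
$$

It remains to show that $N(w)\ge\varepsilon h$, where $h=h(Q,Q_0)$. We may assume $h\ge4\varepsilon$, since otherwise the right side of (3) exceeds $1$. Let $q,q_0$ be the densities of $Q,Q_0$ with respect to $Q+Q_0$, and put
$$
t=\frac{q-q_0}{q+q_0},\qquad D=wt=\int\frac{(q-q_0)^2}{q+q_0}.
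$$
Then $|t|\le1$ and $Q_0t^2\le D$. Moreover $D\ge h^2$, because $q+q_0\le(\sqrt q+\sqrt{q_0})^2$. Thus $\varepsilon t/\sqrt D\in\mathcal F$, and so $N(w)\ge\varepsilon\sqrt D\ge\varepsilon h$. ∎

## 3. The model is close to a linear space

**Lemma 2.** *There are an interval $I$ with $nQ_0(I^c)\le C/T$ and a linear space $V$ of finite signed measures with $\dim V\le Ck^2$ that have the following property. For all $\lambda\in[\underline\lambda,\overline\lambda]$, all $\sigma\ge\underline\sigma$ and all $H$, some $v\in V$ satisfies*
$$
\|Q_\theta-Q_0-v\|\le Q_\theta(I^c)+\overline\lambda/n .
$$

*Proof.* Put $s=\max\{1,(\underline\lambda\Delta)^{1/2}\}$, $m=E_0Z_1$ and $I=[m-2ks,\,m+2ks]$.

*The interval.* Let $Y\sim f_0$, so that $Ee^{|Y|}<\infty$. Since $s\ge1$ and $\Delta/s^2\le\min(\Delta,1/\underline\lambda)$,
$$
E_0e^{\pm(Z_1-m)/s}=\exp\{\lambda_0\Delta\,E(e^{\pm Y/s}-1\mp Y/s)\}\le\exp\{\lambda_0\Delta s^{-2}Ee^{|Y|}\}\le1+C\Delta .
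$$
Markov's inequality for $\cosh((Z_1-m)/s)-1$ gives
$$nQ_0(I^c)\le\frac{Cn\Delta}{\cosh(2k)-1}\le\frac CT .$$

*Smoothness.* Let $J$ be Poisson with mean $\mu=\lambda\Delta$, and write $p_j=\Pr(J=j)$. Then
$$
E(J+1)^{-k}\le E\frac{k!}{(J+1)\cdots(J+k)}\le\min\Big(1,\frac{k!}{\mu^k}\Big)\le\Big(\frac k{s^2}\Big)^k .
$$
The continuous part of $Q_\theta$ has the smooth density $g=\sum_{j\ge1}p_j\,\phi_{\sigma\sqrt j}*H^{*j}$. Using (2), the bound $p_j\le\mu p_{j-1}$, and Jensen's inequality, we get
$$
\|g^{(k)}\|\le\Big(\frac{\sqrt k}{\underline\sigma}\Big)^k\mu\,E(J+1)^{-k/2}\le\mu\Big(\frac k{\underline\sigma s}\Big)^k .
$$

*The space.* Cut $I$ into $\lceil4e^2k/\underline\sigma\rceil$ cells of equal length $\ell\le\underline\sigma s/e^2$. Let $V$ be spanned by $Q_0$, $\delta_0$, and the functions that vanish off $I$ and are polynomials of degree less than $k$ on each cell. Then $\dim V\le Ck^2$.

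Let $\tilde g\in V$ vanish off $I$ and equal, on each cell, the Taylor polynomial of $g$ of degree $k-1$ at the left endpoint. The integral form of the remainder gives $\int|g-\tilde g|\le(\ell^k/k!)\int|g^{(k)}|$ on each cell. Summing over the cells,
$$
\int_I|g-\tilde g|\le\frac{\ell^k}{k!}\|g^{(k)}\|\le\mu e^{-k}\le\frac{\overline\lambda}n .
$$
Take $v=p_0\delta_0+\tilde g-Q_0$. ∎

## 4. Prior mass

**Lemma 3.** *Let $B=\{\theta:\|\lambda f-\lambda_0f_0\|\le T^{-2}\}$. Then $\|P_\theta-P_0\|\le2/T$ for $\theta\in B$, and $\Pi(B)\ge e^{-Ck^2}$.*

*Proof.* Put $\nu=\lambda f$ and $\nu_0=\lambda_0f_0$. Construct the two processes from a common compound Poisson process with Lévy density $\min(\nu,\nu_0)$, by adding independent ones with Lévy densities $(\nu-\nu_0)_+$ and $(\nu_0-\nu)_+$ respectively. The paths agree on $[0,T]$ unless one of the added processes jumps. This has probability at most $T\|\nu-\nu_0\|$, which proves the first claim.

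For the second, apply Carathéodory's theorem to the compact curve $\{(z,\dots,z^{k-1}):|z|\le R\}$. It gives a probability measure $H'=\sum_{j=1}^kw_j\delta_{z_j}$ on $[-R,R]$ with the same first $k-1$ moments as $H_0$. Expand $\phi_{\sigma_0}(x-z)$ in powers of $z$ and integrate against $H'-H_0$. The terms of degree less than $k$ cancel. The integral remainder and (2) then give, for large $T$,
$$
\|\phi_{\sigma_0}*H'-f_0\|\le\frac{2R^k}{k!}\|\phi_{\sigma_0}^{(k)}\|\le2\Big(\frac{eR}{\sigma_0\sqrt k}\Big)^k\le\eta,\qquad\text{where }\eta=e^{-3k}. \tag{6}
$$

Write $w_j=u_j\prod_{i<j}(1-u_i)$, with $u_j=w_j/(w_j+\dots+w_k)$ and $0/0=1$. In the stick-breaking representation of $H$, consider the event
$$
|\lambda-\lambda_0|\le\eta,\qquad|\sigma-\sigma_0|\le\eta,\qquad|\xi_j-z_j|\le\eta,\quad|U_j-u_j|\le\eta\quad(1\le j\le k).
$$
These are $2k+2$ independent conditions. Those on $\lambda$, $\sigma$ and $\xi_j$ each have probability at least $c\eta$. Those on $U_j$ each have probability at least $\min(\eta^a,a\eta)$, because $\mathrm{Beta}(1,a)$ gives an interval $[u,u+\eta]\subset[0,1]$ the mass $(1-u)^a-(1-u-\eta)^a$. So the event has probability at least $e^{-Ck^2}$.

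On this event, $|W_j-w_j|\le k\eta$ for $j\le k$, since both are products of at most $k$ factors in $[0,1]$ and corresponding factors differ by at most $\eta$. It follows that $\sum_{j>k}W_j\le k^2\eta$. The map $(z,\sigma)\mapsto\phi_\sigma(\cdot-z)$ is Lipschitz into $L^1$ for $\sigma\ge\underline\sigma$, by (2) and the identity $\partial_\sigma\phi_\sigma=\sigma\phi_\sigma''$. Hence
$$\|f-\phi_{\sigma_0}*H'\|\le2k^2\eta+C\eta .$$
Together with (6), this gives $\|\lambda f-\lambda_0f_0\|\le Ck^2\eta\le T^{-2}$ for large $T$. So the event implies $\theta\in B$. ∎

## 5. Proof of the theorem

The set in the theorem is $A=\{\theta:\sqrt n\,h(Q_\theta,Q_0)>M\log T\}$. Take $I$ and $V$ from Lemma 2. Take $G$ from Lemma 1 with $d=\max(k^2,\dim V)\le Ck^2$, and put $G'=G\cap I^n$. Then
$$
P_0(G'^{\,c})\le(5/e^2)^{k^2}+nQ_0(I^c)\le C/T .
$$

For every $\theta$ we have $P_\theta(I^n)\le e^{-nQ_\theta(I^c)}$. This factor cancels the term $Q_\theta(I^c)$ from Lemma 2, so (3) yields
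$$
P_\theta(G')^2\le P_\theta(G)\,P_\theta(I^n)\le\exp\Big\{4d+\overline\lambda-\tfrac14\sqrt{nd}\;h(Q_\theta,Q_0)\Big\}.
$$
Since $\sqrt d\ge k$ and $\log T\ge k/2$, it follows that
$$
P_\theta(G')\le e^{(C-M/16)k^2}\qquad(\theta\in A). \tag{7}
$$

Let $P_\Pi=\int P_\theta\,d\Pi$ and $P_B=\Pi(B)^{-1}\int_BP_\theta\,d\Pi$. Then $P_B\le P_\Pi/\Pi(B)$, and $\|P_B-P_0\|\le2/T$ by Lemma 3. Bayes' formula gives
$$\int_{G'}\Pi(A\mid z)\,dP_\Pi(z)=\int_AP_\theta(G')\,d\Pi(\theta).$$
Therefore, by (7) and Lemma 3,
$$
\begin{aligned}
E_0\,\Pi(A\mid Z)&\le P_0(G'^{\,c})+\|P_0-P_B\|+\int_{G'}\Pi(A\mid z)\,dP_B(z)\\
&\le\frac CT+\frac1{\Pi(B)}\int_AP_\theta(G')\,d\Pi(\theta)\\
&\le\frac CT+e^{(C-M/16)k^2}.
\end{aligned}
$$
The constant $C$ does not depend on $M$. With $M=16(C+1)$, the last term is $e^{-k^2}\le1/T$. ∎
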